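\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
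\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hybrid Monte Carlo with Wilson quarks]{Ergodicity and power-law autocorrelations of Hybrid Monte Carlo for lattice QCD with Wilson quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J22, 60F05; Secondary 65C40, 81T25}
\keywords{Hybrid Monte Carlo, pseudofermions, Wilson--Dirac operator, subgeometric ergodicity, central limit theorem}

\begin{abstract}
We study the convergence of Hybrid Monte Carlo (HMC) for two-flavour lattice QCD with Wilson quarks, where the molecular dynamics force is singular. On every finite lattice, and for every step size and number of steps, the chain is positive Harris recurrent and bounded observables satisfy the central limit theorem (CLT). The standard algorithm is uniformly ergodic if the hopping parameter satisfies $0<\kappa<1/8$. For every $\kappa\in(1/8,1/4)$, the range used in simulations, it has no spectral gap, and the autocorrelation of a plaquette lies between two power laws. If the integrator instead begins with a position update, the chain is uniformly ergodic for every $\kappa$.

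We also consider the variant that discards trajectories containing a kick above a fixed threshold. For this variant we find the exact order of the acceptance probability near a zero mode, and show that the chiral condensate violates the CLT although its variance is finite.
\end{abstract}

\maketitle

\section{Introduction}

Hybrid Monte Carlo was introduced in~\cite{DKPR} to simulate gauge theories with dynamical fermions, and it remains the standard algorithm of lattice QCD. The usual analysis of its statistical errors assumes that autocorrelations decay exponentially~\cite{Wolff,SSV}. For a smooth action on a compact space this is a theorem~\cite{KY}. With light Wilson quarks, however, the Dirac operator has zero modes and the action is singular. Is the chain then ergodic, and does it converge geometrically? To our knowledge neither question has had a rigorous answer. We show that the answers are yes and no, respectively.

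\subsection{Zero modes and the stability of HMC}

The zeros of the fermion determinant divide the space of gauge fields into sectors. Exact molecular dynamics cannot pass between them, so ergodicity relies on integration errors~\cite{DGLPT,Schaefer}. Near the zeros the force is large. Simulations then show spikes in the energy error, long runs of rejections, and statistical errors that are slow to reach the expected $n^{-1/2}$ scaling~\cite{Joo,DHKW}. The determinant gives these regions little weight, but the chain stays in them for a long time. The rate of convergence depends on the balance between these two effects.

\subsection{Main contributions}

Theorem~\ref{thm:erg} proves Harris ergodicity, a polynomial upper bound on autocorrelations and a CLT for a general fermion matrix. There is no restriction on the step size or the number of steps. The theorem also shows that an integrator beginning with a position update gives a uniformly ergodic chain, whether or not the determinant vanishes.

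Our main result, Theorem~\ref{thm:lower}, gives a polynomial lower bound for the usual integrators, which begin with a momentum update (a \emph{kick}). Near a zero mode the first kick is very large. This alone does not force a rejection, because the trajectory may meet the singular set again and receive kicks that cancel the first one. The main step is to show that such a cancellation is polynomially unlikely for any fixed number of steps. Theorem~\ref{thm:sharp} gives explicit exponents when trajectories with very large kicks are discarded.

\subsubsection{Application to Wilson quarks}

The lower bounds require a gauge field with a non-degenerate zero mode. We construct one explicitly for the four-dimensional $\mathrm{SU}(3)$ Wilson--Dirac operator, on every finite lattice and for every bare mass in $(-2,0)$. The consequences are collected in Theorem~\ref{thm:wilson}.

\subsection{Structure of the paper}

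Section~\ref{sec:general} defines the algorithm, states the general results and discusses earlier work. Section~\ref{sec:wilson} treats Wilson quarks. The general results are proved in Section~\ref{sec:proofs}, using the estimates for large momenta in Section~\ref{sec:technical}. Section~\ref{sec:wilsonproofs} constructs the zero modes.

\section{Pseudofermion HMC, rates of convergence and the CLT}\label{sec:general}

\subsection{General assumptions and notation}

Let $G$ be a finite product of copies of $\mathrm{SU}(3)$, one for each link, viewed as a group of block-diagonal matrices. Let $\lambda$ be its Haar probability measure and $\fg$ its Lie algebra. Matrices carry the Hilbert--Schmidt norm. For $Y\in\fg$ write
\[
\partial_Yf(U)=\tfrac{\ud}{\ud t}f(e^{tY}U)\big|_{t=0}=\langle\nabla f(U),Y\rangle .
\]
For $Z\in\fg$, let $\gap(Z)$ be the least distance between two eigenvalues of the same block of $Z$, counted with multiplicity. We call $Z$ \emph{regular} if $\gap(Z)>0$. On $\C^d$ we use $\langle\zeta,\eta\rangle=\zeta^\dagger\eta$.

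The gauge action $S(U)\in\R$ and the Hermitian $d\times d$ matrix $Q(U)$ are polynomials in the entries of $U$ and $U^\dagger$, with $\det Q\not\equiv0$. Put
\[
w=(\det Q)^2,\qquad \Sigma=\{w=0\},\qquad \cX=G\setminus\Sigma,\qquad
\pi(\ud U)\propto w(U)e^{-S(U)}\lambda(\ud U).
\]
For a pseudofermion field $\phi\in\C^d$, set
\[
S_\phi(U)=|Q(U)^{-1}\phi|^2,\qquad F_\phi=\nabla(S+S_\phi),\qquad
H(U,p)=\tfrac12|p|^2+S(U)+S_\phi(U).
\]
For $\phi=0$ we take $F_0=\nabla S$ on all of $G$.

An \emph{integrator} is given by $\eps>0$, non-zero integers $n_1,\dots,n_L$ with non-zero partial sums, and real numbers $b_0,\dots,b_L$. We require $n_k=n_{L+1-k}$ and $b_k=b_{L-k}$. Fix also a threshold $\Lambda\in(0,\infty]$. A transition from $U\in\cX$ has three stages.
\begin{enumerate}
\item Draw a standard Gaussian $p\in\fg$ and, independently, $\eta\in\C^d$ with density proportional to $e^{-|\eta|^2}$. Set $\phi=Q(U)\eta$.
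\item Set $U_0=U$, $p_0=p-b_0F_\phi(U)$ and, for $1\le k\le L$,
\[
U_k=\exp(\eps n_kp_{k-1})U_{k-1},\qquad p_k=p_{k-1}-b_kF_\phi(U_k).
\]
\item Stay at $U$ if $U_k\in\Sigma$ or $|b_k\nabla S_\phi(U_k)|>\Lambda$ for some $0\le k\le L$. Otherwise move to $U_L$ with probability $\min\{1,e^{H(U,p)-H(U_L,p_L)}\}$.
\end{enumerate}
\emph{The usual HMC algorithm is the case $\Lambda=\infty$.} The leapfrog scheme has $n_k=1$, $b_0=b_L=\eps/2$ and $b_k=\eps$ otherwise. Integrators that begin with a position update have $b_0=0$.

Let $(X_n)$ be the resulting chain, $P$ its kernel and $A(U)$ the probability of accepting a move from $U$. The chain is $\pi$-reversible by the standard argument. Indeed, $\phi$ is drawn from its conditional law under the density proportional to $e^{-S-S_\phi}$. Given $\phi$, the map $(U,p)\mapsto(U_L,-p_L)$ is a volume-preserving involution, and the threshold test is the same for a trajectory and its reversal. At the starting point we have
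\begin{equation}\label{eq:force}
S_\phi(U)=|\eta|^2,\qquad
\partial_YS_\phi(U)=-2\re\langle Q(U)^{-1}\eta,\partial_YQ(U)\eta\rangle .
\end{equation}

For real $f\in L^2(\pi)$, put
\[
\Gamma_f(n)=\Cov_\pi(f(X_0),f(X_n)),\qquad \bar f_n=\frac1n\sum_{k=0}^{n-1}f(X_k).
\]
We say that \emph{the CLT holds for $f$} if, for the stationary chain, $\sqrt n(\bar f_n-\pi(f))$ converges in law to $N(0,\sigma^2)$ for some $\sigma^2\in[0,\infty)$. The positive constants $c,C$ may change from line to line and may depend on $S$, $Q$, $\Lambda$ and the integrator.

The following condition is needed only for the lower bounds.

\begin{assumption*}[\textbf{Z}]
There is $U_*\in G$ such that $\ker Q(U_*)$ is spanned by a unit vector $v$. Define the real-linear map $B:\C^d\to\fg$ and the quadratic map $Z:\C^d\to\fg$ by
\[
\langle B\zeta,Y\rangle=2\re\langle v,\partial_YQ(U_*)\zeta\rangle,\qquad
Z(\eta)=B(\langle\eta,v\rangle\eta).
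\]
Then \textbf{(i)} $Bv\ne0$; \textbf{(ii)} $Z(\eta)$ is regular for some $\eta$; \textbf{(iii)} $B$ has rank at least $3$ on $v^\perp$.
\end{assumption*}

\begin{rem}
Near $U_*$, the eigenvalue $\mu(U)$ of $Q(U)$ closest to zero is simple and analytic, and $w$ is comparable to $\mu^2$. Since $Bv=2\nabla\mu(U_*)$, condition~(i) makes $\Sigma$ a smooth hypersurface near $U_*$. By~\eqref{eq:force}, the leading part of the initial force is $-Z(\eta)/\mu$. Conditions~(ii) and~(iii) say that this vector is not too degenerate.
\end{rem}

\subsection{Ergodicity, lower bounds on autocorrelations and failure of the CLT}

\begin{thm}[Ergodicity and upper bounds]\label{thm:erg}
For every integrator and every $\Lambda\in(0,\infty]$, the following statements hold.
\begin{enumerate}
\item[(a)] The chain is aperiodic and positive Harris recurrent. For every $U\in\cX$, $P^n(U,\cdot)\to\pi$ in total variation.
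\item[(b)] There are $\delta,C>0$ such that $|\Gamma_f(n)|\le C\|f\|_\infty^2\,n^{-1-\delta}$ for all bounded $f$ and $n\ge1$.
\item[(c)] The CLT holds for every $f\in L^2(\lambda)$.
\item[(d)] If $b_0=0$ or $\Sigma=\emptyset$, the chain is uniformly ergodic and the CLT holds for every $f\in L^2(\pi)$.
\end{enumerate}
\end{thm}

The space in~(c) is defined by the Haar measure, without the weight $w$. The next theorem shows that both conclusions of~(d) fail for the usual integrators.

\begin{thm}[Lower bounds]\label{thm:lower}
Let Assumption~\textbf{\textup{Z}} hold, $b_0\ne0$ and $\Lambda\in(0,\infty]$.
\begin{enumerate}
\item[(a)] There is $K<\infty$ with the following property. If $f:G\to\R$ is bounded, measurable and continuous at $U_*$, and $f(U_*)\ne\pi(f)$, then for some $c_f>0$,
\[
\Gamma_f(2n)\ge c_f\,n^{-K}\qquad\text{for all large }n .
\]
In particular, $P$ has no spectral gap and is not geometrically ergodic.
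\item[(b)] The CLT fails for some $f\in L^2(\pi)$.
\end{enumerate}
\end{thm}

The proof does not give a value for $K$. A finite threshold, however large, rules out cancellations between large kicks and leads to explicit statements.

\begin{thm}[Finite threshold]\label{thm:sharp}
Let Assumption~\textbf{\textup{Z}} hold, $b_0\ne0$ and $\Lambda<\infty$. There is a neighbourhood $\cN$ of $U_*$ such that
\[
c\,\mu^2\le A\le C\mu^2\qquad\text{on }\cN\cap\cX .
\]
Theorem~\ref{thm:lower}(a) holds with $K=3/2$. The CLT fails for every $f\in L^2(\pi)$ with $\int_\cN f^2\,\ud\lambda=\infty$.
\end{thm}

Thus, for finite $\Lambda$, the condition in Theorem~\ref{thm:erg}(c) is also necessary among the $f\in L^2(\pi)$ that are bounded outside $\cN$. The mean holding time, of order $\mu^{-2}$, cancels the weight $\mu^2$ of the determinant.

\subsection{Related literature and discussion}

\paragraph{\textbf{Convergence of HMC}}
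The closest result is that of Kennedy and Yu~\cite{KY}, who prove geometric convergence for smooth actions on compact manifolds. The case $\Sigma=\emptyset$ of Theorem~\ref{thm:erg}(d) is of the same kind. L\"uscher~\cite{Luscher} proves ergodicity of the related stochastic molecular dynamics algorithm for smooth actions and small step sizes. Smooth targets on Euclidean space are treated in~\cite{LBBG,DMS}. Our use of a topological argument to control the range of the integrator follows~\cite{DMS}. The two orders of the leapfrog updates are compared numerically for lattice QCD in~\cite{TdF}. They are also compared in~\cite{BRSS}, where, in the tail of a Gaussian target, it is the position version that gets stuck.

\smallskip
\paragraph{\textbf{Rejections and slow convergence}}
Acceptance probabilities that are not essentially bounded away from zero rule out geometric ergodicity~\cite{RT}. Their effect on the variance of ergodic averages was studied in~\cite{Roberts}. We deduce failure of the CLT from a recent theorem of Brown, Rosenthal and Zhou~\cite{BRZ}. Our upper bounds use the Kipnis--Varadhan theorem~\cite{KV} and the method of weak Poincar\'e inequalities~\cite{RW,ALPW}.

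\smallskip
\paragraph{\textbf{Zero modes in simulations}}
The link between small eigenvalues and runs of rejections is well established numerically~\cite{Joo,DHKW}. Existing remedies regularise the determinant and reweight the output~\cite{FJ,LP}. Theorem~\ref{thm:erg}(d) restores geometric convergence without changing the target. All our constants depend on the lattice, so the results are consistent with the observation that near-zero modes are rarely met in large volumes~\cite{DGLPT}.

\section{Two-flavour QCD with Wilson quarks}\label{sec:wilson}

Let $\mathbb L$ be a periodic four-dimensional lattice with all sides of length at least $2$. A gauge field assigns $U_j(x)\in\mathrm{SU}(3)$ to each $x\in\mathbb L$ and $1\le j\le4$. Let $\gamma_1,\dots,\gamma_4$ be Hermitian, anticommuting $4\times4$ matrices with square one, and let $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. Fix $\chi\in\R$, and put $u_1=e^{i\chi}U_1$ and $u_j=U_j$ for $j\ge2$. The phase $\chi$ covers both periodic and antiperiodic boundary conditions for the quarks in the time direction $j=1$.

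The Wilson--Dirac operator with bare mass $m$ acts on $\psi:\mathbb L\to\C^4\otimes\C^3$ by
\[
(D\psi)(x)=(4+m)\psi(x)-\frac12\sum_{j=1}^4\Big[(1-\gamma_j)u_j(x)\psi(x+\hat\jmath)+(1+\gamma_j)u_j(x-\hat\jmath)^\dagger\psi(x-\hat\jmath)\Big].
\]
We take $Q=\gamma_5D$ and any polynomial gauge action $S$, for example the plaquette action at any coupling. The hopping parameter is $\kappa=1/(8+2m)$. Thus $m>0$ means $0<\kappa<1/8$, and $-2<m<0$ means $1/8<\kappa<1/4$. Light quarks are simulated in the second range. For instance, the runs with this operator in~\cite{DGLPT} have $0.154<\kappa<0.159$.

We consider a plaquette and the chiral condensate,
\[
f_\square(U)=\re\tr\big(U_1(0)U_2(\hat1)U_1(\hat2)^\dagger U_2(0)^\dagger\big),\qquad
f_{\mathrm c}(U)=\tr D(U)^{-1}.
\]
The condensate equals $\tr(Q^{-1}\gamma_5)$, so it is real. It lies in $L^2(\pi)$ because $f_{\mathrm c}\det Q$ is a polynomial.

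\begin{thm}\label{thm:wilson}
Fix the lattice, the gauge action and an integrator. Parts \textup{(I)--(III)} hold for every $\Lambda\in(0,\infty]$, and in particular for the usual HMC algorithm.
\begin{enumerate}
\item[(I)] \textup{\textbf{[Ergodicity]}} For every $m>-2$ the chain is aperiodic and positive Harris recurrent, and the CLT holds for all bounded observables.
\item[(II)] \textup{\textbf{[Geometric regime]}} If $m>0$, or if $m>-2$ and $b_0=0$, the chain is uniformly ergodic and the CLT holds for all of $L^2(\pi)$.
\item[(III)] \textup{\textbf{[Polynomial regime]}} If $-2<m<0$ and $b_0\neq0$, the chain is not geometrically ergodic and the CLT fails for some $f\in L^2(\pi)$. There are $\delta,K\in(0,\infty)$ such that
\[
c\,n^{-K}\le\Gamma_{f_\square}(2n)\le C\,n^{-1-\delta}\qquad\text{for all large }n .
\]
\item[(IV)] \textup{\textbf{[The condensate]}} If, in \textup{(III)}, $\Lambda<\infty$, then one may take $K=3/2$. For $f=f_{\mathrm c}$ the CLT fails, and $\E_\pi(\bar f_n-\pi(f))^2\ge c\,n^{-1/2}$ for all large $n$.
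\end{enumerate}
\end{thm}

\begin{rem}
We expect~(IV) to hold for $\Lambda=\infty$ as well, but we have not proved this. We also do not determine the exact decay exponent in~(III), or decide geometric ergodicity at the single value $m=0$ when $b_0\ne0$.
\end{rem}

\section{Proofs of the general results}\label{sec:proofs}

The proofs use two propositions, both established in Section~\ref{sec:technical}.

\begin{prop}\label{prop:regular}
\textup{(a)} Let $\phi=0$, $U\in G$ and $1\le k\le L$. Then $p\mapsto U_k$ has invertible derivative at almost every $p\in\fg$.

\textup{(b)} For every $U\in\cX$, the proposal $U_L$ is almost surely defined and its law is absolutely continuous with respect to $\lambda$.
\end{prop}

Under Assumption~\textbf{Z} we have $\nabla\mu(U_*)\neq0$. Hence we can fix $c_0>0$ such that, for small $x>0$,
\begin{equation}\label{eq:cone}
\cC_x=\{U:\ |U-U_*|\le x,\ |\mu(U)|\ge c_0x\}
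\quad\text{satisfies}\quad\pi(\cC_x)\ge c\,x^{2+\dim G}.
\end{equation}

\begin{prop}\label{prop:stick}
Let Assumption~\textbf{\textup{Z}} hold, $b_0\ne0$ and $\Lambda\in(0,\infty]$. There is $a>0$ such that $A\le Cx^a$ on $\cC_x$ for all small $x$.
\end{prop}

\subsection{A global minorisation and the upper bounds}

Put $\omega=w$ if $b_0\ne0$, and $\omega\equiv1$ if $b_0=0$. In both cases $\omega\ge cw$.

\begin{lem}\label{lem:minor}
We have $A\ge c\,\omega$ on $\cX$. Moreover, there is an even $\ell$ such that
\[
P^\ell(U,J)\ge c\,\omega(U)\int_J\omega\,\ud\pi
\qquad\text{for all $U\in\cX$ and Borel sets $J$.}
\]
\end{lem}

\begin{proof}
Fix $U^\circ\in G$, possibly in $\Sigma$. As $\lambda(\Sigma)=0$, Proposition~\ref{prop:regular}(a) gives a momentum $p^\circ$ such that, for $\phi=0$, the points $U_1,\dots,U_L$ avoid $\Sigma$ and $p\mapsto U_L$ has invertible derivative at $p^\circ$. Treat the first fermionic kick $z=b_0\nabla S_\phi(U)$ as an independent variable. The trajectory is then a smooth function of $(U,p,\phi,z)$ near $(U^\circ,p^\circ,0,0)$.

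Apply the inverse function theorem with parameters. It gives $t>0$, an open neighbourhood $O$ of $U^\circ$, a ball around $p^\circ$ and a non-empty open set $O'$ with the following property. Whenever $U\in O$ and $|\phi|,|z|\le t$, the map $p\mapsto U_L$ sends the ball diffeomorphically, with bounded Jacobian, onto a set containing $O'$. We may assume that these trajectories pass the threshold test and have bounded final energy. Since $H$ is bounded below, they are accepted with probability at least $c$. Thus
\[
P(U,J)\ge c\,\P(|\phi|\le t,\ |z|\le t)\,\lambda(J\cap O'),\qquad U\in O\cap\cX .
\]

If $b_0=0$, the probability on the right is at least $c$. Otherwise let $\eta_i$ be the coordinates of $\eta$ in an orthonormal eigenbasis of $Q(U)$, with eigenvalues $\mu_i$. By~\eqref{eq:force}, both inequalities hold if $|\eta_i|\le t'|\mu_i|$ for all $i$, where $t'>0$ is a small constant. This event has probability at least $c\prod_i\mu_i^2=c\,w(U)$. Hence
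\begin{equation}\label{eq:onestep}
P(U,J)\ge c\,\omega(U)\lambda(J\cap O'),\qquad U\in O\cap\cX .
\end{equation}
Only accepted moves were counted, so compactness of $G$ gives $A\ge c\,\omega$.

Using~\eqref{eq:onestep} twice, together with $\pi\le C\lambda$ and reversibility, we get for $U\in O\cap\cX$
\[
P^2(U,J)\ge c\,\omega(U)\int_{O'}P(\cdot,J)\,\ud\pi
=c\,\omega(U)\int_JP(\cdot,O')\,\ud\pi
\ge c\,\omega(U)\int_{J\cap O}\omega\,\ud\pi .
\]
Cover $G$ by finitely many such sets $O_1,\dots,O_I$. Since $G$ is connected, any two are joined by a sequence of exactly $I$ of them, with repetitions allowed, in which consecutive sets intersect. The integral of $\omega^2\,\ud\pi$ over each intersection is positive. Iterating along these sequences gives $P^{2I}(U,J)\ge c\,\omega(U)\int_{J\cap O_i}\omega\,\ud\pi$ for all $U\in\cX$ and all $i$. Averaging over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
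(a) By Lemma~\ref{lem:minor}, $\pi$ is absolutely continuous with respect to $P^n(U,\cdot)$ for all $U\in\cX$ and $n\ge\ell$. The chain is therefore $\pi$-irreducible and aperiodic, and it converges in total variation from $\pi$-almost every state~\cite[Thm~1]{Tierney}. From any $U\in\cX$ a move is eventually accepted, because $A(U)>0$. The new state has an absolutely continuous law by Proposition~\ref{prop:regular}(b). Convergence thus holds from every state. It follows that bounded harmonic functions are constant, which gives Harris recurrence~\cite[Thm~2]{Tierney}.

(b) For $u\in L^2(\pi)$ put $\cE(u)=\langle u,(I-P^\ell)u\rangle_\pi$ and $m_u=\pi(u\omega)/\pi(\omega)$. Lemma~\ref{lem:minor} gives
\begin{equation}\label{eq:poincare}
\cE(u)\ge c\iint(u(U)-u(U'))^2\omega(U)\omega(U')\,\pi(\ud U)\pi(\ud U')
\ge c\int(u-m_u)^2\omega\,\ud\pi .
\end{equation}
A non-zero analytic function on a compact connected manifold satisfies the \L ojasiewicz sublevel bound. Thus $\lambda(w<t)\le Ct^\delta$ for some $\delta>0$, and $\pi(w<t)\le Ct^{1+\delta}$. If $\|u\|_\infty\le1$, we conclude that
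\[
\Var_\pi(u)\le\pi\big((u-m_u)^2\big)\le C\cE(u)/t+Ct^{1+\delta},\qquad t>0 .
\]
Let $\|f\|_\infty\le1$ and $s_j=\Var_\pi(P^{j\ell/2}f)$. Then $s_j-s_{j+1}=\cE(P^{j\ell/2}f)$. Taking $t$ to be a small multiple of $s_j^{1/(1+\delta)}$ yields $s_j-s_{j+1}\ge c\,s_j^{1+1/(1+\delta)}$. Hence $s_j\le Cj^{-1-\delta}$. By reversibility, $|\Gamma_f(n)|\le s_j$ for $n\ge j\ell$.

(c) Let $g=f-\pi(f)$. We use~\eqref{eq:poincare} and the inequality $1-x^\ell\le\ell(1-x)$ on $[-1,1]$. For every $u\in L^2(\pi)$,
\[
\langle g,u\rangle_\pi^2=\langle g,u-m_u\rangle_\pi^2
\le C\,\pi(g^2/\omega)\,\langle u,(I-P)u\rangle_\pi .
\]
Here $\pi(g^2/\omega)\le C\lambda(g^2)<\infty$. So $g$ lies in the range of $(I-P)^{1/2}$. For a stationary, ergodic, reversible chain this implies the CLT~\cite{KV}.

(d) In these cases $\omega\ge c$. Lemma~\ref{lem:minor} is then Doeblin's condition, and the proof of~(c) applies to all of $L^2(\pi)$.
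\end{proof}

\subsection{Lower bounds and failure of the CLT}

Let $f$ be bounded and $g=f-\pi(f)$. Started at $U$, the chain moves during the first $n$ steps with probability at most $nA(U)$. Therefore
\begin{equation}\label{eq:hold}
|P^ng(U)-g(U)|\le2\|g\|_\infty\,nA(U),\qquad\text{while}\qquad
\Gamma_f(2n)=\int(P^ng)^2\,\ud\pi .
\end{equation}

We also use the following result of~\cite[Sec.~2.4]{BRZ}. Consider a stationary, irreducible, aperiodic chain on a Polish space, with holding probabilities $r(x)=P(x,\{x\})$. If a centred integrable $g$ satisfies the CLT with variance $\sigma^2$, then $\int_{\{r<1\}}g^2r/(1-r)\,\ud\pi\le\sigma^2$. In our case $r=1-A$, by Proposition~\ref{prop:regular}(b). Also $\pi(1/A)\le C\pi(1/w)<\infty$, by Lemma~\ref{lem:minor}. Hence, for $f\in L^2(\pi)$,
\begin{equation}\label{eq:necessary}
\text{the CLT holds for }f\quad\Longrightarrow\quad\pi(f^2/A)<\infty .
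\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Take $x=(t/n)^{1/a}$ in Proposition~\ref{prop:stick}, where $t>0$ is small and depends on $f$. By~\eqref{eq:hold} and continuity at $U_*$, we have $|P^ng|\ge|g(U_*)|/2$ on $\cC_x$ for large $n$. Now~\eqref{eq:cone} gives the bound with $K=(2+\dim G)/a$. It applies, for example, to $f=w$, so there is no spectral gap. A geometrically ergodic reversible chain has one~\cite{RR}.

(b) We have $A>0$ on $\cX$ and $\pi(A<t)>0$ for all $t>0$. So there are disjoint sets $J_i\subset\{A<4^{-i}\}$ of positive measure. The function $f=\sum_i2^{-i}\pi(J_i)^{-1/2}\mathbf 1_{J_i}$ lies in $L^2(\pi)$, and $\pi(f^2/A)=\infty$. Apply~\eqref{eq:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $U$ in a small neighbourhood $\cN$ of $U_*$, choose a unit eigenvector $v_U$ for $\mu(U)$, smoothly in $U$ and with $v_{U_*}=v$. Define $B_U$ and $Z_U$ as in Assumption~\textbf{Z}, with $(U,v_U)$ in place of $(U_*,v)$. Since $Q^{-1}=v_Uv_U^\dagger/\mu+O(1)$, formula~\eqref{eq:force} gives
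\begin{equation}\label{eq:expansion}
\nabla S_\phi(U)=-Z_U(\eta)/\mu(U)+O(|\eta|^2).
\end{equation}
Acceptance therefore requires $|Z_U(\eta)|\le C|\mu|(1+|\eta|^2)$.

Let $\rho=|\langle v_U,\eta\rangle|$, so that $\rho^2$ is exponentially distributed. Then $Z_U(\eta)=\rho\,B_U(\rho v_U+\zeta)$, where $\zeta$ is a standard complex Gaussian vector in $v_U^\perp$, independent of $\rho$. By~(iii), the third singular value of $B_U$ on $v_U^\perp$ is bounded below if $\cN$ is small. Hence
\[
\P(|Z_U(\eta)|\le t)\le\E\min\{1,Ct^3/\rho^3\}\le Ct^2 .
\]
The same bound holds for $\sqrt2\,\eta$. On $\{|\eta|^2\ge j\}$, the density of $\eta$ is at most $2^de^{-j/2}$ times that of $\sqrt2\,\eta$. Splitting according to the integer part of $|\eta|^2$ gives
\[
A(U)\le C\sum_{j\ge0}e^{-j/2}(j+2)^2\mu^2\le C\mu^2 .
\]
The reverse bound is in Lemma~\ref{lem:minor}.

By~(i), the part of $\{|\mu|\le t\}$ in any fixed small neighbourhood of $U_*$ has $\pi$-measure at least $ct^3$ for small $t$. Taking $t$ to be a small multiple of $n^{-1/2}$ in~\eqref{eq:hold} gives $K=3/2$. Finally, $\pi(f^2/A)\ge c\int_\cN f^2\,\ud\lambda$, and~\eqref{eq:necessary} applies.
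\end{proof}

\section{Technical estimates for trajectories with large momentum}\label{sec:technical}

Let $\ft\subset\fg$ be the diagonal subalgebra and $\Pi$ the orthogonal projection onto it. We identify $\ft$ linearly with $\R^r$ in such a way that $\{\theta\in\ft:e^\theta=1\}=\Z^r$.

\subsection{Averaging, analytic continuation and regularity of the proposal}

The first lemma shows that a large regular momentum keeps a trajectory close to a coset of a maximal torus.

\begin{lem}\label{lem:average}
Let $Z\in\fg$ be regular and let $\Pi_Z$ be the orthogonal projection onto its centraliser. Then
\[
|e^{Z+Y}-e^{Z+\Pi_ZY}|\le C|Y|(1+|Y|)/\gap(Z),\qquad Y\in\fg .
\]
\end{lem}

\begin{proof}
Choose $W\in\fg$ with $[W,Z]=Y-\Pi_ZY$ and $|W|\le|Y|/\gap(Z)$. Then
\[
\Ad_{e^W}(Z+\Pi_ZY)-(Z+Y)=\int_0^1(\Ad_{e^{sW}}-1)[W,Z]\,\ud s+(\Ad_{e^W}-1)\Pi_ZY
\]
has norm at most $C|W||Y|$. The exponential map is $1$-Lipschitz on $\fg$, and conjugation by $e^W$ moves an element of $G$ by at most $C|W|$. The bound follows.
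\end{proof}

\begin{lem}\label{lem:cont}
Let $\Omega_1=\C^N$. For $1\le k\le J$, let $g_k$ be holomorphic on $\Omega_k$, and let $\Omega_{k+1}=\Omega_k\setminus\{g_k=0\}$. If $\Omega_{J+1}\neq\emptyset$, then $\R^N\setminus\Omega_{J+1}$ is Lebesgue null.
\end{lem}

\begin{proof}
No $g_k$ vanishes identically. Removing the zeros of a non-zero holomorphic function leaves a domain connected, so every $\Omega_k$ is connected. A holomorphic function on a connected open set that vanishes on a real set of positive measure is identically zero.
\end{proof}

We will use twice that a map $y\mapsto ny+\beta(y)$ of $\R^r$ is onto if $n\ne0$ and $\beta$ is bounded and continuous. This follows from Brouwer's fixed point theorem.

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
(a) The map is analytic. By Sard's theorem it suffices to show that its image has non-empty interior. Fix a regular $Z\in\Z^r$. For $h\in G$, $y\in\ft$ and a positive integer $j$, take $p=\eps^{-1}\Ad_h(jZ+y)$. All kicks are bounded. Lemma~\ref{lem:average} and induction on $k$ therefore show that, as $j\to\infty$,
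\[
U_kU^{-1}\longrightarrow he^{\theta_k(h,y)}h^{-1}\qquad\text{locally uniformly in }(h,y).
\]
Here $\theta_0=0$, $y_{-1}=y$ and
\[
y_i=y_{i-1}-\eps b_i\Pi\Ad_h^{-1}\nabla S(he^{\theta_i}h^{-1}U),\qquad
\theta_{i+1}=\theta_i+n_{i+1}y_i .
\]
The difference $\theta_k-(n_1+\dots+n_k)y$ is bounded, so $\theta_k(1,\cdot)$ is onto. By Sard's theorem it has a regular point $y^\circ$ at which every block of $e^{\theta_k}$ has distinct eigenvalues.

Consider the map $(W,y)\mapsto e^We^{\theta_k(e^W,y)}e^{-W}$ on $\ft^\perp\times\ft$. At $(0,y^\circ)$ its $y$-derivatives span $\ft$. Modulo $\ft$, its $W$-derivative is $1-\Ad_{e^{\theta_k}}$, which is invertible on $\ft^\perp$. So the map is a local diffeomorphism there. By Brouwer's theorem, any continuous map that is uniformly close to it near $(0,y^\circ)$ covers an open set. Taking $j$ large proves~(a).

(b) Replace $U_k^\dagger$ by $U_k^{-1}$ in the polynomials $S$ and $Q$, and let the coordinates of $(p,\re\eta,\im\eta)$ be complex. The trajectory is holomorphic in these variables for as long as $g_k=\det Q(U_k)$ is non-zero. Let $g_{L+1}$ be the Jacobian determinant of $p\mapsto U_L$ in a right-invariant frame. By~(a), there is a real $p$ such that $g_1,\dots,g_{L+1}$ are all non-zero at $(p,0,0)$. By Lemma~\ref{lem:cont} they are non-zero for almost every real $(p,\eta)$, and~(b) follows.
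\end{proof}

\subsection{The limiting dynamics on a torus}

From now on Assumption~\textbf{Z} holds. Let $\cG$ be the set of $\eta$ such that $Z(\eta)$ is regular and $\langle Z(\eta),Bv\rangle\neq0$. Since $Z(v)=Bv$, conditions~(i) and~(ii) show that $\cG$ is the complement of the zero set of a non-zero homogeneous real polynomial. Choose a semialgebraic map $h:\cG\to G$, constant on rays, with $\Ad_{h(\eta)}^{-1}Z(\eta)\in\ft$. For $\theta\in\ft$ and $\eta\in\cG$ put
\[
V(\theta,\eta)=he^\theta h^{-1}U_*,\qquad
q(\theta,\eta)=\det Q(V),\qquad
\Phi(\theta,\eta)=\Pi\Ad_h^{-1}F_{Q(U_*)\eta}(V).
\]
These functions are $\Z^r$-periodic in $\theta$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
(\det Q)^3\,\nabla S_\phi\ \text{ is a polynomial in $(U,U^\dagger)$ and a quadratic form in $\phi$.}
\end{equation}
Given $y_0\in\ft$ and shifts $s=(s_1,\dots,s_L)\in\ft^L$, set $\theta_0=0$ and, for $1\le k\le L$,
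\begin{equation}\label{eq:torus}
\theta_k=\theta_{k-1}+n_ky_{k-1}-s_k,\qquad
q_k=q(\theta_k,\eta),\qquad
y_k=y_{k-1}-\eps b_k\Phi(\theta_k,\eta).
\end{equation}
The recursion stops if some $q_k$ vanishes. Only $s=0$ describes the algorithm. Real shifts are introduced because they place all winding numbers around the torus in one family of bounded complexity.

\begin{prop}\label{prop:torus}
Let $s=0$. Let $y_0$ be uniform on $[0,1]^r$ and independent of the Gaussian vector $\eta$. There is $a>0$ such that $\P(\min_{1\le k\le L}|q_k|\le t)\le Ct^a$ for all $t>0$.
\end{prop}

The proof uses the sets definable in $\R_{\mathrm{an}}$, also called globally subanalytic sets~\cite{vdD,vdDM}. This class contains the semialgebraic sets and the graphs of analytic functions restricted to compact cubes. It is closed under products, Boolean operations and projections. We need two further facts from these references.
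\begin{enumerate}
\item[(O1)] In a definable family of subsets of $\R$, the number of connected components is bounded.
\item[(O2)] A positive definable function $t$ on $[1,\infty)$ satisfies $t(M)\ge M^{-\beta}$ for some $\beta$ and all large $M$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
\emph{Step 1: for every $s$, all the $q_k$ are non-zero for almost every $(y_0,\eta)$.}
Fix a unit vector $\eta^\circ\in\cG$ and let $\eta=\sqrt\tau\,\eta^\circ$. Then $q=q(\theta)$ does not depend on $\tau$. By~\eqref{eq:cramer},
\[
\Phi=\Phi_0(\theta)+\tau\Phi_1(\theta)/q(\theta)^3,
\]
where $q,\Phi_0,\Phi_1$ are trigonometric polynomials. The derivative of $\mu$ at $U_*$ in the direction $Z(\eta^\circ)$ is non-zero, so $q\not\equiv0$.

For $\tau=0$ the recursion involves only the bounded function $\Phi_0$, and it extends to all real $y_0$. Each map $y_0\mapsto\theta_k$ is then analytic and onto, so each $q_k$ is a non-zero analytic function of $y_0$. Hence there is a $y_0$ at which none of them vanishes. Lemma~\ref{lem:cont}, applied in the variables $(y_0,\tau)$, and integration over $\eta^\circ$ prove the claim.

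\smallskip
\emph{Step 2: the exceptional sets contain only small cubes.}
Fix $k$, and put $N=r+2d$. For $M\ge1$, $s\in\ft^k$ and $t>0$, let $E(M,s,t)\subset[-M,M]^N$ be the set of $(y_0,\eta)\in[0,1]^r\times\cG$ such that
\[
|\eta|\le M,\qquad \theta_1,\dots,\theta_k\in[0,1]^r,\qquad
|q_j|\ge1/M\ \ (1\le j<k),\qquad |q_k|\le t .
\]
This family is definable, because the exponential is evaluated only on $[0,1]^r$. By~\eqref{eq:cramer} and~\eqref{eq:torus}, the set is empty unless $|s|\le CM^5$. Let $\rho(M,t)$ be the supremum of the side lengths of the closed axis-parallel cubes contained in $E(M,s,t)$ for some $s$, with $\sup\emptyset=0$. This function is definable and non-decreasing in $t$.

We claim that $\rho(M,t)\to0$ as $t\to0$, for fixed $M$. If not, compactness gives $t_i\to0$, $s^{(i)}\to s$ and one cube of positive volume contained in every $E(M,s^{(i)},t_i)$. Fix a point of this cube and let $i\to\infty$. For fixed $\eta$, the function $\Phi$ is continuous in $\theta$ where $q\ne0$. So the recursion with shift $s$ satisfies $|q_j|\ge1/M$ for $j<k$, and $q_k=0$. This holds on the whole cube, contrary to Step~1.

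Put $\rho_M=M^{-N-5rk}$. By the claim, $\frac12\sup\{t\in(0,1]:\rho(M,t)<\rho_M\}$ is a positive definable function of $M$. By~(O2), there is $\beta>1$ such that, for large $M$, no set $E(M,s,M^{-\beta})$ contains a cube of side $\rho_M$.

\smallskip
\emph{Step 3: from cubes to probabilities.}
Let $E_0=E(M,s,M^{-\beta})$. For $1\le i\le N$ let $E_i=\{z:z+[0,\rho_M]e_i\subset E_{i-1}\}$, where $e_i$ is the $i$th coordinate vector. By Step~2, $E_N=\emptyset$. By~(O1), a line parallel to $e_i$ meets $E_{i-1}$ in a number of intervals that is bounded independently of $M$ and $s$. Hence $E_{i-1}\setminus E_i$ has volume at most $CM^{N-1}\rho_M$. Summing over $i$ gives the same bound for $E_0$.

Now return to the recursion with $s=0$, and consider the event
\[
\{|\eta|\le M,\ \ |q_j|\ge1/M\text{ for }1\le j<k,\ \ |q_k|\le M^{-\beta}\}.
\]
By periodicity, it is covered by the sets $E(M,s,M^{-\beta})$ with integer $s$. At most $CM^{5rk}$ of these are non-empty, so the event has probability at most $C/M$. Consequently
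\[
\P\Big(\min_{1\le j\le k}|q_j|\le M^{-\beta}\Big)\le
\P\Big(\min_{1\le j<k}|q_j|\le M^{-1}\Big)+\P(|\eta|>M)+C/M .
\]
The first term on the right is absent for $k=1$. Induction on $k$ completes the proof.
\end{proof}

\subsection{From the torus dynamics to rejections}

\begin{proof}[Proof of Proposition~\ref{prop:stick}]
A finite threshold can only decrease $A$, so we take $\Lambda=\infty$. Let $U\in\cC_x$ and $\eta\in\cG$. Put
\[
M=x^{-1/(6L+13)},\qquad R=b_0/\mu(U),\qquad Z=Z(\eta),\qquad h=h(\eta).
\]
Then $|R|\ge c/x$. Write $p_k=RZ+z_k$. The expansion~\eqref{eq:expansion} does not involve $\Lambda$, and $|Z_U(\eta)-Z|\le Cx|\eta|^2$. Since $|\mu(U)|\ge c_0x$, we obtain $|z_0-p|\le C(1+|\eta|^2)$.

Run the recursion~\eqref{eq:torus} with $s=0$ and $y_0=\eps\Pi\Ad_h^{-1}p_0$. Given $\eta$, the vector $y_0$ is Gaussian with a fixed non-degenerate covariance. Its reduction modulo $\Z^r$ therefore has density at most $C$, whatever its mean. The $q_k$ depend on $y_0$ only through this reduction, because the $n_k$ are integers. Consider the event
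\[
\mathcal A=\Big\{|p|\le M,\ \ |\eta|\le M,\ \ \gap(Z)\ge1/M,\ \ \min_{1\le k\le L}|q_k|\ge1/M\Big\}.
\]
Then $\P(\mathcal A^c)\le CM^{-a}$ for some $a\in(0,1]$, uniformly in $U$. For the last condition this is Proposition~\ref{prop:torus}. For the third it follows from homogeneity and the \L ojasiewicz bound on the unit sphere, applied to the product of the discriminants of the blocks of $Z(\eta)$.

We now work on $\mathcal A$, with $M$ large. Put $V_k=V(\theta_k,\eta)$ and
\[
\delta_k=|U_k-V_k|+|\eps\Pi\Ad_h^{-1}p_k-y_k|,\qquad\text{so that }\delta_0\le x .
\]
We show by induction on $k\le L$ that $U_k\notin\Sigma$ and
\begin{equation}\label{eq:induction}
\delta_k\le CxM^{11+6k}\le CM^{-2},\qquad |z_k|\le CM^5 .
\end{equation}
Suppose this holds for $k-1$. We have $\gap(\eps n_kRZ)\ge c/(xM)$, so Lemma~\ref{lem:average} gives
\[
\big|\exp(\eps n_kp_{k-1})-h\exp(\eps n_k\Pi\Ad_h^{-1}p_{k-1})h^{-1}\big|\le CxM^{11}.
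\]
Thus $|U_k-V_k|\le C(\delta_{k-1}+xM^{11})\le CM^{-2}$. Since $|q_k|\ge1/M$, it follows that $|\det Q(U_k)|\ge1/(2M)$. Moreover, $|\phi|\le CM$ and $|\phi-Q(U_*)\eta|\le CxM$. By~\eqref{eq:cramer},
\[
|F_\phi(U_k)|\le CM^5,\qquad
|F_\phi(U_k)-F_{Q(U_*)\eta}(V_k)|\le CM^6(|U_k-V_k|+x).
\]
Hence $|z_k|\le CM^5$ and $\delta_k\le CM^6(\delta_{k-1}+xM^{11})$. This proves~\eqref{eq:induction}.

On $\mathcal A$ we therefore have $|p_L|\ge c/(xM)-CM^5\ge M^6$, whereas $H(U,p)\le CM^2$. The energy error exceeds $M$. Thus $A(U)\le CM^{-a}+e^{-M}$, which is bounded by a constant times a positive power of $x$.
\end{proof}

\section{Proofs for Wilson quarks}\label{sec:wilsonproofs}

Let $\mathrm e_1,\mathrm e_2,\mathrm e_3$ be the colour basis and $E_{ab}$ the matrix units. Put
\[
T_1=E_{12}+E_{21},\quad T_2=-iE_{12}+iE_{21},\quad
T_3=E_{13}+E_{31},\quad T_4=-iE_{13}+iE_{31}.
\]
Let $U(\alpha,\beta)$ be the constant gauge field with
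\[
u_1=e^{i\alpha T_1+3i\chi E_{33}},\qquad u_2=e^{i\alpha T_2},\qquad
u_3=e^{i\beta T_3},\qquad u_4=e^{i\beta T_4}.
\]
Note that $U_1=e^{-i\chi}u_1$ has determinant one. For $-2<m<0$ and small $\beta\ge0$, define $\alpha=\alpha(\beta)\in(0,\pi/2)$ by
\begin{equation}\label{eq:curve}
m+4=2\cos\alpha+2\cos\beta .
\end{equation}

\begin{prop}\label{prop:zero}
Let $-2<m<0$. For all sufficiently small $\beta>0$, Assumption~\textbf{\textup{Z}} holds at $U_*=U(\alpha(\beta),\beta)$, and $\gamma_5v=\pm v$.
\end{prop}

\begin{proof}
For a constant field, $D$ splits into Fourier blocks
\[
D_k=m+\sum_j(1-C_j)+i\sum_j\gamma_jS_j,\qquad
\text{where }e^{ik_j}u_j=C_j+iS_j
\]
and $C_j,S_j$ are Hermitian. Write $Q_k=\gamma_5D_k$.

\smallskip
\emph{Step 1: the blocks with $k\ne0$ are invertible.}
There are finitely many blocks, so by continuity it suffices to treat $\beta=0$. Colour $3$ then decouples, and its block is a free Wilson operator at a shifted momentum. Such a block can be singular only if $m\in\{0,-2,\dots,-8\}$.

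On colours $1$ and $2$, the terms $i\gamma_5\gamma_j\sin k_j$ with $j=3,4$ anticommute with each other and with the rest of $Q_k$. Hence $Q_k^2\ge\sin^2k_3+\sin^2k_4$. If $k_3$ or $k_4$ equals $\pi$, the Hermitian part of $D_k$ is at least $m+2>0$. This leaves the case $k_3=k_4=0$.

Put $x_j=\cos k_j$, $y_j=\sin k_j$, $s=\sin\alpha$ and $\sigma=(i\gamma_5\gamma_1,i\gamma_5\gamma_2,\gamma_5)$. Then
\[
Q_k=\sigma\cdot a_0+s(\sigma\cdot a_1)T_1+s(\sigma\cdot a_2)T_2,
\]
where
\[
a_0=\cos\alpha\,(y_1,\,y_2,\,2-x_1-x_2)\neq0,\qquad a_1=(x_1,0,y_1),\qquad a_2=(0,x_2,y_2).
\]
Squaring gives
\[
Q_k^2=|a_0|^2+2s^2+2s(a_0\cdot a_1)T_1+2s(a_0\cdot a_2)T_2+s^2[\sigma\cdot a_1,\sigma\cdot a_2]T_1T_2 .
\]
The last three terms anticommute and have scalar squares. The square of the last one is $4s^4(1-g^2)$, where $g=a_1\cdot a_2=y_1y_2$. If $Q_k$ is singular, these three squares must sum to $(|a_0|^2+2s^2)^2$. This condition can be written as
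\[
\big(|a_0|^2-2s^2|g|\big)^2+4s^2\Big\{(1+|g|)|a_0|^2-(a_0\cdot a_1)^2-(a_0\cdot a_2)^2\Big\}=0 .
\]
The expression in braces is non-negative, since $1+|g|$ is the largest eigenvalue of $a_1a_1^\top+a_2a_2^\top$. So both terms vanish, and the first gives $g\ne0$.

The condition is unchanged under $y_j\mapsto-y_j$, so we may assume $y_1,y_2>0$. The second term then gives
\[
(y_1,\,y_2,\,2-x_1-x_2)=t\,(x_1,\,x_2,\,y_1+y_2)
\]
for some $t$, and the third coordinate shows that $t>0$. The first two coordinates force $x_1=x_2=x\in(0,1)$, $y_1=y_2=y$ and $t=y/x$. The third becomes $1-x=(1-x^2)/x$, that is, $x=1+x$. This is impossible.

\smallskip
\emph{Step 2: the block $k=0$ has a one-dimensional kernel.}
The matrices $c_1=(\gamma_1+i\gamma_2)/2$ and $c_2=(\gamma_3+i\gamma_4)/2$ satisfy the canonical anticommutation relations. Their common kernel is spanned by a unit vector $\xi$, with $\gamma_5\xi=\pm\xi$ and $\langle\xi,\gamma_j\xi\rangle=0$ for $1\le j\le4$. Put
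\[
\nu=2-2\cos\beta,\qquad m'=m+1-\cos3\chi+\nu,\qquad y=\sin3\chi,\qquad \Delta=m'^2+y^2 .
\]
As $m\notin\{0,-2\}$, we have $\Delta>0$ for small $\beta$. By~\eqref{eq:curve}, the colour components of the equation $D_0\psi=0$ are
\begin{gather*}
\sin\alpha\,c_1^\dagger\psi_2+\sin\beta\,c_2^\dagger\psi_3=0,\\
\nu\psi_2=2i\sin\alpha\,c_1\psi_1,\qquad
(m'+iy\gamma_1)\psi_3=-2i\sin\beta\,c_2\psi_1 .
\end{gather*}
Eliminating $\psi_2$ and $\psi_3$ gives
\[
\big[(m'+iy\gamma_1)c_2^\dagger c_2-t\,c_1^\dagger c_1\big]\psi_1=0,\qquad
t=\frac{\Delta\sin^2\alpha}{\nu\sin^2\beta}.
\]
The operator in brackets commutes with the projection $c_2^\dagger c_2$. On the kernel of that projection, its null space is $\C\xi$. On the range, in the basis $c_2^\dagger\xi$, $c_1^\dagger c_2^\dagger\xi$, its determinant is
\[
\det\begin{pmatrix}m'&iy\\ iy&m'-t\end{pmatrix}
=\Delta\Big(1-\frac{m'}{\nu}\,\frac{\sin^2\alpha}{\sin^2\beta}\Big).
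\]
As $\beta\to0$, the ratio $|m'|/\nu$ either equals $1$ or tends to infinity, while $\sin^2\alpha/\sin^2\beta\to\infty$. So the determinant is non-zero for small $\beta>0$. Together with Step~1, this shows that $\ker Q(U_*)$ is spanned by the constant field $v=|\mathbb L|^{-1/2}\xi\otimes\mathrm e_1$.

\smallskip
\emph{Step 3: conditions \textup{(i)--(iii)}.}
For all $\alpha$ and $\beta$, the field $v$ is an eigenvector of $Q(U(\alpha,\beta))$ with eigenvalue $\pm(m+4-2\cos\alpha-2\cos\beta)$. The derivative of this eigenvalue in $\alpha$ is non-zero at $U_*$, which proves~(i).

Fix a link $(x,j)$ and $z\in\C^3$. Let $\zeta(x)=0$ and $\zeta(x+\hat\jmath)=\xi\otimes u_j^{-1}z$. For $Y$ supported on this link,
\[
\langle B\zeta,Y\rangle=\mp|\mathbb L|^{-1/2}\re\langle\mathrm e_1,Yz\rangle .
\]
The values of $\zeta$ at the other sites do not enter this formula, so we can use them to prescribe $\langle v,\zeta\rangle$.

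Taking $\langle v,\zeta\rangle=0$ and $z\in\C\mathrm e_2+\C\mathrm e_3$ shows that $B$ has rank at least $4$ on $v^\perp$. This proves~(iii). Taking $\langle v,\zeta\rangle=1$ and $z=\mathrm e_2$ makes the block of $Z(\zeta)=B\zeta$ on this link a non-zero multiple of $E_{12}-E_{21}$, which has distinct eigenvalues. Thus the discriminant of each block of $Z$ is a non-zero polynomial. So is the product of these discriminants, and~(ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
We first check that $\det Q\not\equiv0$. For a constant diagonal field, $D$ is a direct sum of free Wilson operators at shifted momenta. For generic phases none of the sines of these momenta vanishes, so $D$ is invertible for every $m$.

Part~(I) now follows from Theorem~\ref{thm:erg}(a) and~(c). The Hermitian part of $D$ is at least $m$, so $\Sigma=\emptyset$ when $m>0$. Part~(II) follows from Theorem~\ref{thm:erg}(d).

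A direct computation gives $f_\square(U(\alpha,\beta))=3-4\sin^4\alpha$. Along the curve~\eqref{eq:curve} this is strictly monotone for small $\beta>0$. We can therefore choose $U_*$ in Proposition~\ref{prop:zero} with $f_\square(U_*)\neq\pi(f_\square)$. Theorems~\ref{thm:erg}(b) and~\ref{thm:lower} give~(III).

For~(IV), the value $K=3/2$ comes from Theorem~\ref{thm:sharp}. Let $f=f_{\mathrm c}$. Near $U_*$ we have
\[
f(U)=\langle v_U,\gamma_5v_U\rangle/\mu(U)+O(1),
\]
and the numerator equals $\pm1$ at $U_*$. Hence $\int_\cN f^2\,\ud\lambda=\infty$, and the CLT fails by Theorem~\ref{thm:sharp}. Finally, as in~\cite{Roberts}, we restrict to the event that the first $n$ proposals are all rejected. For $\cN$ small and $n$ large, this gives
\[
\E_\pi(\bar f_n-\pi(f))^2\ge\int(f-\pi(f))^2(1-A)^n\,\ud\pi
\ge c\,\lambda\big(\cN\cap\{|\mu|\le n^{-1/2}\}\big)\ge c\,n^{-1/2}. \qedhere
\]
\end{proof}

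\end{document}
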